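\documentclass[onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\begin{document}

\title{Glassy fraction of a disordered dipolar Bose gas with three-body interactions\\ at and beyond the stability threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a dipolar Bose gas with three-body repulsion in a weak Gaussian random potential near the dipolar instability, where the Huang-Meng expansion of the glassy fraction diverges. Within Gross-Pitaevskii theory, and in the thermodynamic limit, we prove that the disorder itself removes the divergence. We obtain the glassy fraction, the one-body density matrix and the energy with error bounds that are uniform through the threshold. At $\epsilon_{dd}=1$ the glassy fraction is proportional to $\lambda\ln[1/(g_3n/g_2+b\lambda)]$ at leading order, where $\lambda$ is the disorder strength and $b$ is explicit. We also determine the disorder-dependent boundary at which the gas separates into two phases, and the glassy fraction beyond it. This boundary contains a liquid-gas critical point and can lie in the region where the clean gas is unstable.
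\end{abstract}

\maketitle

\section{Introduction}

A weak random potential deforms a Bose-Einstein condensate and transfers some of its atoms to nonzero momenta. This glassy fraction was computed to first order in the disorder strength by Huang and Meng \cite{HM}; see also Refs.~\cite{GPS,KT}. At that order it is a property of the Gross-Pitaevskii (GP) ground state \cite{KP,GM}.

The dipole-dipole interaction (DDI) enhances the deformation \cite{KP,NBP,GhP}. Krumnow and Pelster \cite{KP} found that the first-order result diverges as the relative dipolar strength $\epsilon_{dd}$ approaches one, and concluded that perturbation theory breaks down there. In Ref.~\cite{NBP} the divergence was associated with collapse. Lee-Huang-Yang (LHY) corrections have since been included, with the glassy fraction again computed at lowest order in the disorder \cite{B17,AB}. A nonperturbative treatment exists for contact interactions, but it rests on an approximate closure \cite{NPG}.

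A repulsive three-body interaction (TBI) opposes collapse and can bind droplets \cite{Bulgac,Blakie}. Keltoum and Boudjem\^aa \cite{KB} added it to the first-order theory and found that it lowers the glassy fraction. Their formula requires $\epsilon_{dd}<1+\tau$, where $\tau=g_3n/g_2$, and it diverges at the end of this range. To our knowledge, the glassy fraction at the instability has remained undetermined, with or without the TBI.

Here we determine it rigorously within GP theory. We show that the formula of Ref.~\cite{KB} becomes uniformly accurate once $\tau$ is replaced by $\tau+b\lambda$, where $\lambda$ is the dimensionless disorder strength. The new formula holds through $\epsilon_{dd}=1$, including the case $g_3=0$. It also holds in a region where the clean gas has imaginary phonon frequencies and the first-order integral does not exist. It ends at a phase boundary $\epsilon_{dd}=1+\Theta(\tau,\lambda)$, which we compute, and we find the glassy fraction on the other side.

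The quantity $b\lambda$ is the known first-order correction to the inverse compressibility \cite{GPS,KP,NBP}, evaluated at the threshold. What is new is the proof that it cuts off the divergence and that the associated equation of state governs the true ground state. The mechanism resembles Petrov's stabilization by quantum fluctuations \cite{Petrov}, with static disorder in their place. The logarithm comes from the same power counting as in uniaxial dipolar critical systems \cite{LK}.

Section~\ref{Mod} defines the model. Section~\ref{GCD} gives the glassy fraction and its proof. Section~\ref{OB} treats the one-body density matrix. Section~\ref{Th} derives the energy and the phase diagram, and Sec.~\ref{Con} concludes.

\section{Model}\label{Mod}

Consider bosons of mass $m$ and mean density $n$ at zero temperature, with dipoles along $z$, contact coupling $g_2>0$ and three-body coupling $g_3\ge0$. The potential is a centered Gaussian random field with spectrum $R_0e^{-\sigma^2k^2/2}$, $\sigma>0$. We measure lengths in $\xi=\hbar/\sqrt{mg_2n}$, energies in $g_2n$ and densities in $n$. The dimensionless couplings are
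\begin{equation}
\epsilon=\epsilon_{dd},\qquad \delta=1-\epsilon,\qquad \tau=\frac{g_3n}{g_2},\qquad
\lambda=\eta^2=\frac{m^2R_0\xi}{\hbar^4}=4\pi\frac{n_{\rm HM}}{n},
\end{equation}
where $n_{\rm HM}$ is the Huang-Meng density.

We work in a periodic cube of side $L$. The spatial average is $\av{\cdot}$, the disorder average is $\EE$, and $\|f\|^2=\av{|f|^2}$. For the Hamiltonian of Ref.~\cite{KB}, the GP energy per particle is
\begin{equation}\label{E}
\cE[\rho]=\Big\langle \frac12|\nabla\sqrt\rho|^2+\eta W\rho+\frac{3\epsilon}{2}\rho K\rho+\frac\delta2\rho^2+\frac\tau6\rho^3\Big\rangle .
\end{equation}
Here $K$ is the Fourier multiplier $y^2$, with $y=k_z/|k|$, and $K1=0$. Another value at $k=0$ would only add a constant to $\cE$. The field $W$ has covariance $L^{-3}\sum_kR_ke^{ik\cdot(x-x')}$, with $R_k=e^{-\sigma^2k^2/2}$.

A density is admissible if $\rho\ge0$, $\av\rho=1$ and $\sqrt\rho\in H^1$. A ground state is an admissible minimizer. One exists, by the direct method, if $\tau>0$ or $\delta\ge0$. Its glassy fraction is
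\begin{equation}
q=n_R/n=1-\av{\sqrt\rho}^2 .
\end{equation}

Write $\int_k=\int d^3k/(2\pi)^3$, $a=k^2/4$, $c=3y^2$ and $G_0=1/(a+c)$. For $s\ge0$ define
\begin{equation}\label{beta}
e(s)=-\frac s2\int_k\frac{R}{a+sc},\qquad
\beta(s)=\int_k\frac{R\,ac}{(a+c)^2(a+sc)},\qquad b=\beta(1).
\end{equation}
Thus $\lambda e(s)$ is the first-order disorder energy at density $s$ when $\delta=\tau=0$. Direct subtraction gives
\begin{equation}\label{breg}
e(s)-e(1)-e'(1)(s-1)=\tfrac12(s-1)^2\beta(s).
\end{equation}
The boundary function, the renormalized gap and the response function are
\begin{equation}\label{Theta}
\Theta=\inf_{s\ge0}\Big[\frac\tau3(s+2)+\lambda\beta(s)\Big],\qquad
M=\delta+\tau+b\lambda,\qquad G=\frac1{a+\epsilon c+M}.
\end{equation}

The limit $L\to\infty$ is always taken first, at fixed couplings, so momentum sums in expectation values become integrals. We write $X=\cO(x)$ if there are random variables $Z_L\ge0$, independent of $\rho$, such that $\limsup_L\EE Z_L\le Cx$ and $|X|\le Z_L$ with probability tending to one as $L\to\infty$. For a bounded quantity such as $q$, this is an error bound in the mean. Finally, $\Lambda=\ln(1/\lambda)$.

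\section{Gaussian-correlated disorder}\label{GCD}

\subsection{Glassy fraction}

\begin{theorem}\label{T1}
Fix $\sigma>0$, $\tau_0>0$ and $0<\nu<1$. For all sufficiently small $\lambda>0$, uniformly in
\begin{equation}\label{region}
0\le\tau\le\tau_0,\qquad 0\le\epsilon\le1+(1-\nu)\Theta,
\end{equation}
every ground state satisfies
\begin{equation}\label{main}
q=\frac\lambda4\int_kRG^2+\cO\big(\lambda^2\Lambda^CM^{-1/2}\big).
\end{equation}
Moreover $M\ge\nu b\lambda/2$, so the error is always $\cO(\lambda^{3/2}\Lambda^C)$.
\end{theorem}

After the radial integration, the main term reads
\begin{equation}\label{explicit}
\frac{n_{\rm HM}}n\int_0^1dy\,\frac{S\big(\sigma^2(M+3\epsilon y^2)\big)}{\sqrt{M+3\epsilon y^2}},\qquad
S(\alpha)=(1+4\alpha)e^{2\alpha}\,{\rm erfc}\sqrt{2\alpha}-2\sqrt{2\alpha/\pi}.
\end{equation}
Dropping $b\lambda$ from $M$ gives the formula of Ref.~\cite{KB}. Setting also $\tau=0$ gives that of Ref.~\cite{KP}. Both diverge as $\delta+\tau\to0$, whereas Eq.~(\ref{explicit}) stays finite. Since $S(\alpha)=1+O(\sqrt\alpha)$, at $\epsilon_{dd}=1$ we obtain
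\begin{equation}\label{log}
q=\frac{\lambda}{8\sqrt3\,\pi}\ln\frac1{\tau+b\lambda}+\cO(\lambda).
\end{equation}
The TBI therefore releases atoms logarithmically when $\tau\gg\lambda$. For $\tau\lesssim\lambda$ the disorder supplies the cutoff, and $q\propto\lambda\ln(1/\lambda)$ has no expansion in powers of $\lambda$.

The difficulty in the proof is that, at the threshold, the interactions do not resist density changes that are independent of $z$. We first construct an approximate ground state. We then show that its fine structure creates a restoring force of order $\lambda$, which keeps the true ground state close to it.

Constants $C$ may depend on $\sigma,\tau_0,\nu$ and on a small auxiliary number $\kappa>0$. In a product $C\kappa$, however, $C$ is independent of $\kappa$. The symbol $o(1)$ refers to $\lambda\to0$ at fixed $\kappa$, uniformly in (\ref{region}). Put
\begin{equation}
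\Gamma(s)=\delta+\frac\tau3(s+2)+\lambda\beta(s),\qquad H(s)=|\delta|+\frac\tau3(s+2)+\lambda\beta(s).
\end{equation}
Condition (\ref{region}) gives
\begin{equation}\label{margin}
\Gamma\ge\frac\nu2H,\qquad M=\Gamma(1)\ge\frac\nu2(|\delta|+\tau+b\lambda).
\end{equation}
Also $M+\epsilon c$ is comparable to $M+y^2$, because $M\ge1/2$ when $\epsilon\le1/2$.

We need some properties of $\beta$. With $p=s/(1+s)$,
\begin{equation}
(1+s)\beta(s)=\tilde\beta(p):=\int_k\frac{RG_0^2\,ac}{(1-p)a+pc}.
\end{equation}
The integrand is at most $RG_0$, so $\tilde\beta$ is continuous and positive on $[0,1]$. Let $h(x)=(x^2-1)^2\beta(x^2)$. Then $h(x)/(x-1)^2$ is continuous and positive on $[0,\infty]$. Hence, for $x,x'\ge0$,
\begin{equation}\label{h}
C^{-1}(x-1)^2\le h(x)\le C(x-1)^2,\qquad h(x)\le(1+\kappa)h(x')+C(x-x')^2.
\end{equation}
For the last inequality, use uniform continuity on $[0,\infty]$ when $|x-x'|$ is a sufficiently small fraction of $|x'-1|$. Otherwise use $|x-1|\le C|x-x'|$.

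By a \emph{polynomial field} we mean a field built from $W$ and constants by a bounded number of sums, products, derivatives and Fourier multipliers of size at most $C\eta^{-C}$. Such fields have two standard properties.
\begin{itemize}
\item[(P1)] For $1\le j<\infty$, the $L^j$ norms over the disorder of a Gaussian polynomial are equivalent, with constants depending only on $j$ and the degree \cite{Janson}.
\item[(P2)] The spectral density of a polynomial field is at most $C\eta^{-C}e^{-k^2/C}$, uniformly in $L\ge1$. Indeed, its Wick kernels are bounded by $C\eta^{-C}\prod_ie^{-k_i^2/C}$, and each allowed operation preserves a bound of this form. In particular, its spatial average converges to its expectation in mean square as $L\to\infty$.
\end{itemize}

\subsection{Approximate ground state}

The first variation of $\cE$ is
\[
-\frac{\Delta\rho}{4\rho}+\frac{|\nabla\rho|^2}{8\rho^2}+\eta W+(\delta+3\epsilon K)\rho+\frac\tau2\rho^2 .
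\]
For $\rho=1+u$ it equals, up to local terms of fourth order in $u,\nabla u,\Delta u$,
\begin{gather}
\delta+\frac\tau2+\eta W+(G^{-1}-b\lambda)u+Q_2(u,u)+Q_3(u),\label{expand}\\
Q_2(u,u)=\tfrac14u\Delta u+\tfrac18|\nabla u|^2+\tfrac\tau2u^2,\qquad
Q_3(u)=-\tfrac14u^2\Delta u-\tfrac14u|\nabla u|^2.\nonumber
\end{gather}
The symmetric bilinear form $Q_2$ has symbol $V(p,p')=\tau/2-[p^2+p'^2+(p+p')^2]/16$. Define
\begin{gather}
u_1=-GW,\qquad u_2=-G\big[Q_2(u_1,u_1)-\EE Q_2(u_1,u_1)\big],\qquad u=\eta u_1+\eta^2u_2,\nonumber\\
r_3=-bu_1+2Q_2(u_1,u_2)+Q_3(u_1).
\end{gather}
With this $u$, Eq.~(\ref{expand}) equals $\mu+\eta^3r_3$ plus terms of order $\eta^4$, where $\mu=\delta+\tau/2+\lambda\EE Q_2(u_1,u_1)$. The next lemma shows that the choice of $b$ cancels the infrared singularity of $r_3$.

\begin{lemma}\label{L1}
The fields $u_1,u_2$ and their derivatives of any fixed order have variance at most $C\Lambda^2$. Furthermore $\EE\av{r_3(-\Delta+M)^{-1}r_3}\le C\Lambda^3$.
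\end{lemma}

\pf Radial integration gives
\begin{equation}\label{G2}
\int_kG^2=2\int_k\frac G{k^2}=\frac1\pi\int_0^1\frac{dy}{\sqrt{M+3\epsilon y^2}}\le C\Lambda .
\end{equation}
Since $\tau\le CM$,
\begin{equation}\label{VG}
|V(p,p')|\,G_pG_{p'}\le C(G_p+G_{p'}).
\end{equation}
The spectral density of $u_1$ is $RG^2$. By Wick's theorem and Eqs.~(\ref{G2}) and (\ref{VG}), that of $u_2$ is at most $C\Lambda G^2R^{1/2}$. This proves the first claim.

The field $r_3$ is the orthogonal sum of a Wick-ordered cubic part and a linear part. By Eq.~(\ref{VG}) and $k^2G\le4$, the cubic kernel acting on $W_{k_1}W_{k_2}W_{k_3}$ is bounded by a sum of terms $CG_{k_1}G_{k_2}$, $CG_{k_2+k_3}G_{k_2}$ and their permutations. At fixed total momentum, the two arguments in each term are independent integration variables. The cubic part thus has spectral density at most $C\Lambda^2R^{1/3}$. It contributes at most $C\Lambda^2$, since $k^{-2}$ is locally integrable.

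Single contractions give the linear part $[\Sigma(k)-b]u_1(k)$. With $p'=p+k$,
\begin{equation}
\Sigma(k)=\int_pR_pG_p^2\Big[\frac{k^2+p^2}4-v_k^2G_{p'}\Big],\qquad
v_k=-2V(p,k)=\frac{p^2+p'^2+k^2}8-\tau .
\end{equation}
We have $|v_0|\le C/G_p$, $|v_k|\le C/G_p+C/G_{p'}$ and $|v_k-v_0|\le|k|(|k|+|p|)$. The unit vectors along $p$ and $p'$ differ by at most $2|k|/\max(|p|,|p'|)$, so
\[
|G_p^{-1}-G_{p'}^{-1}|\le C|k|\Big(|k|+|p|+\frac{\epsilon|y_p|}{|p|}+\frac{\epsilon|y_{p'}|}{|p'|}\Big).
\]
Using also $\epsilon|y|G\le CG^{1/2}$, we find
\[
G_p^2\,|v_k^2G_{p'}-v_0^2G_p|\le C|k|\Big[(|k|+|p|)(G_p^2+G_pG_{p'})
+\frac{G_p^{1/2}G_{p'}}{|p|}+\frac{G_pG_{p'}^{1/2}}{|p'|}\Big].
\]
The Cauchy-Schwarz inequality and Eq.~(\ref{G2}) now give $|\Sigma(k)-\Sigma(0)|\le C\Lambda|k|(1+|k|)$.

Next compare $\Sigma(0)=\int_kR[aG^2-(a-\tau)^2G^3]$ with $b=\int_kR[aG_0^2-a^2G_0^3]$. We have $G\le CG_0$, $|G-G_0|\le CMGG_0$ and $\tau\le CM$. Therefore
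\[
|\Sigma(0)-b|\le CM\int_kRGG_0\le C\sqrt M\int_kRG_0^{3/2}\le C\sqrt M .
\]
The last integral is finite because $\int_0^1G_0^{3/2}dy\le C/k^2$. Hence $|\Sigma(k)-b|^2\le C\Lambda^2(1+k^2)(k^2+M)$, and the linear part contributes at most $C\Lambda^3$.
\epf

Since $u$ is unbounded, we truncate it. Fix a smooth function $T_0$ with $T_0(x)=x$ on $[-1,1]$, $|T_0|\le2$ and bounded derivatives. Put
\begin{equation}
T(x)=\eta^{1/2}T_0(\eta^{-1/2}x),\qquad \rho_a=1+T(u).
\end{equation}
By (P1) and Lemma~\ref{L1}, $\EE|T(u)-u|^2$ is smaller than every power of $\eta$. By (P2) the same holds for $\limsup_L\EE|\av{\rho_a}-1|^2$.

For an admissible $\rho$, write $\rho=\rho_a\phi^2$ with $\phi\ge0$, and set $w=\rho-\rho_a$. One integration by parts, as in the splitting of Lassoued and Mironescu \cite{LM}, gives the exact identity
\begin{align}
\cE[\rho]-\cE[\rho_a]&=\mu\av w+\av{rw}+3\epsilon\av{(T(u)-u)Kw}+D,\label{split}\\
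D&=\frac12\av{\rho_a|\nabla\phi|^2}+\frac{3\epsilon}2\av{wKw}
+\frac12\Big\langle w^2\Big[\delta+\frac\tau3\rho_a(\phi^2+2)\Big]\Big\rangle,\nonumber\\
r&=-\frac{\Delta\sqrt{\rho_a}}{2\sqrt{\rho_a}}+\eta W+3\epsilon Ku+\delta\rho_a+\frac\tau2\rho_a^2-\mu .\nonumber
\end{align}

\subsection{Typical and rare regions}

We will bound the dipolar term by duality. For every periodic $A\in H^1$, the Cauchy-Schwarz inequality in Fourier space gives
\begin{equation}\label{dual}
|\av{w\,\partial_zA}|\le\av{wKw}^{1/2}\|\nabla A\| .
\end{equation}
To a smooth function $\Psi$ we associate the test fields
\begin{equation}\label{fields}
A=\partial_z\Delta\Psi,\qquad F=\nabla\partial_z^2\Psi,\qquad Y=\partial_zA=\nabla\cdot F .
\end{equation}
Take $\Psi_k=-g(k)W_k/(k^2k_z^2)$. Here $g$ is real, even, bounded and piecewise continuous, with compact support away from the plane $k_z=0$. For $0\le p\le1$,
\begin{equation}\label{Ip}
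\EE\Big[u_1Y-2p|F|^2-\frac{1-p}6|\nabla A|^2\Big]
=\int_kR\Big[Gg-\frac{g^2}2\Big(\frac pa+\frac{1-p}c\Big)\Big].
\end{equation}
Replace $G$ by $G_0$ on the right. The supremum over $g$ is then $\tilde\beta(p)/2$, and it is approached by truncating $g=G_0ac/[(1-p)a+pc]$. By continuity in $p$ and compactness, we can fix finitely many functions $g_j$ such that, for each $p$, one of them gives at least $\tilde\beta(p)/2-\kappa$. They depend only on $\kappa$ and $\sigma$. We call the corresponding fields $\Psi_j,A_j,F_j,Y_j$.

Let $J\ge1$ be defined as follows: $J^2$ is $1+W^2$ plus the sum of the squares of all derivatives of $u_1,u_2$ of orders $0$ to $2$ and of the $\Psi_j$ of orders $0$ to $4$. Then $J^2$ is a polynomial field. Its moments and those of its derivatives are at most $C\Lambda^C$. At every point,
\begin{equation}\label{res}
|r-\eta^3r_3|\le C\eta^4J^{11},\qquad |r_3|\le CJ^3,\qquad |\rho_a-1|\le C\eta J .
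\end{equation}
Only the first bound needs an argument. Where $|u|<\eta^{1/2}$ it follows from Eq.~(\ref{expand}). Elsewhere $J\ge\eta^{-1/2}/2$, so it suffices to show $|r|\le CJ^3$. This holds because the nonlocal term can be eliminated:
\[
\eta W+3\epsilon Ku=\tfrac14\Delta u-Mu-\lambda\big[Q_2(u_1,u_1)-\EE Q_2(u_1,u_1)\big].
\]

Divide the system into $N^3$ cubes $B$ of side $\ell=L/N\in[\eta^{-1/8},2\eta^{-1/8}]$, and let $\av\cdot_B$ be the average over $B$. Define
\begin{equation}
P_B=C_0\int_B\sum_{|\alpha|\le2}\big|\partial^\alpha(\eta^2J^{200})\big|^2
+\eta^{-1/50}\sum_X\big(\av X_B-\EE X\big)^2 .
\end{equation}
Here $X$ runs over the fields $u_1Y_j$, $|F_j|^2$ and $|\nabla A_j|^2$. The constant $C_0$ is chosen so that the Sobolev inequality gives $\sup_B\eta^4J^{400}\le P_B$.

By Wick's theorem each $X$ has spectral density at most $C\Lambda$, so $\av X_B$ has variance at most $C\Lambda\ell^{-3}$. The first term of $P_B$ has mean at most $C\eta^4\ell^3\Lambda^C$. Hence $\EE P_B\le C\eta^{1/4}$.

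Call $B$ \emph{good} if $P_B\le1$ and \emph{bad} otherwise. On a good cube,
\begin{equation}\label{good}
J\le\eta^{-1/100},\qquad |\av X_B-\EE X|\le\eta^{1/100}.
\end{equation}
On a bad cube, $J^{11}\le\eta^{-1}P_B$. Bad cubes are rare, but the gas could concentrate in them. The next lemma shows that the DDI prevents this, even when $\delta=\tau=0$.

\begin{lemma}\label{L2}
For all admissible $\rho$,
\begin{equation}
\cB:=N^{-3}\sum_{B\ {\rm bad}}P_B\big(1+\av\rho_B\big)\le2\eta^{10}\av{wKw}+\cO(\eta^{10}).
\end{equation}
\end{lemma}

\pf Put $\theta=\eta^{10}$ and $X_B=P_B^{80}$. By (P1), $\EE X_B^2\le C\theta^4$. In particular $\EE X_B\le\theta/2$.

Label the cubes of a column parallel to $z$ cyclically, and let $S_t=\sum_{i=1}^t(X_i-\EE X_i)$ for $t\le N$. The $X_B$ are values of a polynomial field at the cube corners. Apply (P2) and Parseval's identity on each period $2\pi/\ell$ in $k_z$. This gives $\EE S_t^2\le C\eta^{-C}t$. We also have $\EE S_t^2\le C\theta^4t^2$. Interpolating, there is a fixed $\gamma\in(0,1/2]$ with $(\EE S_t^2)^{1/2}\le C\theta^{3/2}t^{1-\gamma}$. The moment of order $5/\gamma$, estimated by (P1), then yields
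\begin{equation}\label{tails}
\EE(S_t-\theta t/2)_+^2\le C\theta^2t^{-3},\qquad {\rm Prob}(S_N>\theta N/2)\le CN^{-5}.
\end{equation}
With probability tending to one, all $N^2$ columns therefore satisfy $\sum_{i=1}^N(X_i-\theta)\le0$. We work on this event.

As in the construction of a stationary queue \cite{Loynes}, set
\[
\alpha_i=\max_{0\le t\le N}\ \sum_{i'=i-t+1}^i(X_{i'}-\theta).
\]
Equation~(\ref{tails}) gives $\EE\alpha_i^2\le C\theta^2$. On our event the maximum is attained with $t<N$, so $X_i-\theta\le\alpha_i-\alpha_{i-1}$.

Let $\zeta_B\ge1_B$ be the translates of a fixed smooth nonnegative bump of compact support, dilated by $\ell$. Put $\rho_B=\ell^{-3}\int\rho\,\zeta_B$. Summation by parts in each column gives
\[
N^{-3}\sum_B(X_B-\theta)\rho_B\le N^{-3}\sum_B\alpha_B(\rho_B-\rho_{B+\ell e_z})=\av{\rho\,\partial_zA},\qquad
A(x)=\sum_B\alpha_B\int_0^\ell\zeta_B(x-te_z)\,dt .
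\]
The terms of $A$ have bounded overlap, and $\|\nabla A\|^2\le CN^{-3}\sum_B\alpha_B^2$. Since $P_B\le X_B$ on bad cubes, Eq.~(\ref{dual}) gives
\[
\cB\le N^{-3}\sum_BX_B+C\theta+\theta\av{\rho K\rho}+\frac{\|\nabla A\|^2}{4\theta}.
\]
Finally, $\av{\rho K\rho}\le2\av{wKw}+1$.
\epf

\subsection{Restoring force generated by the disorder}

Multiplying $\rho_a$ by a slowly varying factor also multiplies its random fine structure. This costs dipolar energy, and undoing it costs kinetic energy. The following inequality captures the cost with the constant needed to reach the phase boundary.

\begin{lemma}\label{L3}
If $|\delta|+\tau\le\eta$ and $\lambda$ is small enough, then for all admissible $\rho$
\begin{equation}
\|\nabla\phi\|^2+3\av{wKw}\ge(1-C\kappa)\lambda\av{h(\phi)}-C\cB .
\end{equation}
\end{lemma}

\pf Fix a good cube $B$ and put
\[
\bar\phi=\av\phi_B,\quad s=\bar\phi^2,\quad p=\frac s{1+s},\quad t=\frac{s-1}{s+1},\quad
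\omega=\frac{(s-1)^2}{s+1},\quad \cD=\av{|\nabla\phi|^2}_B .
\]
Poincar\'e's inequality gives $\av{(\phi-\bar\phi)^2}_B\le\ell^2\cD$.

Choose the index $j$ that belongs to $p$. Let $\chi$ be a smooth cutoff supported in $B$, with bounded derivatives, equal to one at distance more than one from $\partial B$. Define $A,F,Y$ by Eq.~(\ref{fields}) with $\Psi=\eta t\chi\Psi_j$. By Eq.~(\ref{good}), on $B$ we have $\rho_a=1+u$ and
\[
|u|\le2\eta^{0.99},\qquad |u-\eta u_1|\le\eta^{1.99},\qquad |F|+|Y|\le C|t|\eta^{0.99}.
\]
Since $Y=\nabla\cdot F$ and $F$ is supported in $B$,
\begin{equation}
\av{wY}_B=(s-1)\av{uY}_B-2\av{\phi\nabla\phi\cdot F}_B+\av{u(\phi^2-s)Y}_B .
\end{equation}
The first term is $(s-1)\eta\av{u_1Y}_B+o(1)\lambda\omega$. In the second, write $\phi=\bar\phi+(\phi-\bar\phi)$ to get
\[
2|\av{\phi\nabla\phi\cdot F}_B|\le\tfrac12\cD+2s\av{|F|^2}_B+C\eta^{0.99}\ell\,\cD .
\]
Because $|t|\bar\phi\le\sqrt\omega$, the third term is bounded in modulus by
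\[
C\eta^{1.98}\big(\ell\sqrt{\omega\cD}+\ell^2\cD\big)=o(1)(\cD+\lambda\omega).
\]

Now use $t(s-1)=\omega$, $st^2=p\omega$ and $t^2=(1-p)\omega$. Removing $\chi$ from the averages of the quadratic fields costs at most $C\ell^{-1}\eta^{-1/50}=o(1)$. Thus
\[
\Big\langle wY-\frac{|\nabla A|^2}6\Big\rangle_B+\Big(\frac12+o(1)\Big)\cD
\ge\lambda\omega\Big[\Big\langle u_1Y_j-2p|F_j|^2-\frac{1-p}6|\nabla A_j|^2\Big\rangle_B-o(1)\Big].
\]
Under the hypothesis of the lemma, $G\to G_0$ uniformly on the support of $g_j$. By Eqs.~(\ref{Ip}) and (\ref{good}), the square bracket is therefore at least $(1/2-C\kappa)\tilde\beta(p)$. Moreover $\omega\tilde\beta(p)=h(\bar\phi)$, and Eq.~(\ref{h}) gives $(1+\kappa)h(\bar\phi)\ge\av{h(\phi)}_B-C\ell^2\cD$. Since $\lambda\ell^2=o(1)$,
\[
\Big\langle w\,\partial_zA-\frac{|\nabla A|^2}6\Big\rangle_B+\Big(\frac12+o(1)\Big)\cD
\ge\Big(\frac12-C\kappa\Big)\lambda\av{h(\phi)}_B .
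\]
Set $A=0$ on bad cubes and average over all cubes. By Eq.~(\ref{dual}), the first term adds up to at most $\frac32\av{wKw}$. On bad cubes $h(\phi)\le C(1+\rho)$, so they contribute at most $C\cB$ to $\av{h(\phi)}$.
\epf

\subsection{Proof of Theorem~\ref{T1}}

We first claim that the remainder in Eq.~(\ref{split}) satisfies
\begin{equation}\label{Dlow}
D\ge\kappa\|\nabla\phi\|^2+\lambda\av{wKw}+\tfrac12\av{(\phi^2-1)^2(\Gamma-C\kappa H)}-C\cB,
\end{equation}
where $\Gamma$ and $H$ are evaluated at $\phi^2$. Recall that $\rho_a=1+o(1)$ uniformly in space.

If $|\delta|+\tau\le\eta$, then $\epsilon=1+o(1)$. The first two terms of $D$ are then at least
\[
\kappa\|\nabla\phi\|^2+\lambda\av{wKw}+(\tfrac12-2\kappa)\big(\|\nabla\phi\|^2+3\av{wKw}\big),
\]
and Lemma~\ref{L3} gives the claim. If $|\delta|+\tau>\eta$, then $\lambda\le2\eta H$. Both $\lambda\av{h(\phi)}$ and $\lambda\av{wKw}\le\lambda\|w\|^2$ are then absorbed in the term containing $C\kappa H$.

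Next we estimate the other terms in Eq.~(\ref{split}). Let $\cN=\|\nabla\phi\|^2+\av{(\phi^2-1)^2H}$. By Eq.~(\ref{h}),
\begin{equation}\label{N}
\av{(\phi^2-1)^2H}\ge C^{-1}M\|\phi-1\|^2 .
\end{equation}
Write $w=2(\phi-1)+2(\rho_a-1)(\phi-1)+\rho_a(\phi-1)^2$. Equation~(\ref{res}) gives
\[
|\av{rw}|\le2\eta^3|\av{r_3(\phi-1)}|+C\eta^4\av{J^{12}|\phi-1|}+C\eta^3\av{J^{11}(\phi-1)^2}.
\]
By Eq.~(\ref{N}), Lemma~\ref{L1} and $M\ge\lambda/C$, the first two terms are at most
\[
\frac\kappa2\cN+C\eta^6\av{r_3(-\Delta+M)^{-1}r_3}+\frac{C\eta^8}M\av{J^{24}}
=\frac\kappa2\cN+\cO(\lambda^3\Lambda^C).
\]
In the third term, good cubes contribute at most $C\eta^{2.89}\|\phi-1\|^2=o(1)\cN$, and bad cubes at most $C\cB$.

The term $\mu\av w=\mu(1-\av{\rho_a})$ is $\cO(\lambda^3)$. The term containing $T(u)-u$ is bounded in modulus by $\frac\lambda2\av{wKw}+\cO(\lambda^3)$. Lemma~\ref{L2} gives the same bound for $C\cB$. Combining these estimates with Eq.~(\ref{Dlow}), we obtain for all admissible $\rho$
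\begin{equation}\label{master}
\cE[\rho]-\cE[\rho_a]\ge\tfrac12\av{(\phi^2-1)^2(\Gamma-C\kappa H)}-\cO(\lambda^3\Lambda^C).
\end{equation}

A ground state satisfies $\cE[\rho]\le\cE[\rho_a/\av{\rho_a}]=\cE[\rho_a]+\cO(\lambda^3)$. Fix $\kappa$ with $C\kappa\le\nu/4$. Equations~(\ref{margin}), (\ref{N}) and (\ref{master}) then give
\begin{equation}\label{close}
\|\sqrt\rho-\sqrt{\rho_a}\|^2=\cO(\lambda^3\Lambda^C/M).
\end{equation}

The glassy fraction is the spatial variance of $\sqrt\rho$. At every point,
\begin{equation}\label{sqrt}
\sqrt{\rho_a}=1+\frac\eta2u_1+\eta^2\Big(\frac{u_2}2-\frac{u_1^2}8\Big)+O(\eta^3J^C).
\end{equation}
By (P2), spatial averages of polynomial fields may be replaced by expectations, and terms odd in $W$ then vanish. The spatial variance of $\sqrt{\rho_a}$ is thus $\frac\lambda4\int_kRG^2+\cO(\lambda^2\Lambda^C)$, which is $\cO(\lambda\Lambda)$. By Eq.~(\ref{close}) and the Cauchy-Schwarz inequality, the variances of $\sqrt\rho$ and $\sqrt{\rho_a}$ differ by $\cO(\lambda^2\Lambda^CM^{-1/2})$. This proves Theorem~\ref{T1}.
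\epf

\section{One-body density matrix}\label{OB}

In units of $n$, the spatially averaged one-body density matrix is
\begin{equation}
g^{(1)}(\mathbf r)=\big\langle\sqrt{\rho(\cdot)}\sqrt{\rho(\cdot+\mathbf r)}\big\rangle=1-q+g_R^{(1)}(\mathbf r),
\end{equation}
where $g_R^{(1)}$ is the spatial covariance of $\sqrt\rho$ with its translate. The last step of the preceding proof applies to this covariance without change. Under the assumptions of Theorem~\ref{T1}, Eqs.~(\ref{close}) and (\ref{sqrt}) give
\begin{equation}
g_R^{(1)}(\mathbf r)=\frac\lambda4\int_kRG^2e^{ik\cdot\mathbf r}+\cO\big(\lambda^2\Lambda^CM^{-1/2}\big),
\end{equation}
with a constant independent of $\mathbf r$.

For $\epsilon_{dd}=1$, $\mathbf r\perp z$ and $1\le|\mathbf r|\le M^{-1/2}$, the decay is logarithmic:
\begin{equation}\label{glog}
g_R^{(1)}(\mathbf r)=\frac\lambda{8\sqrt3\,\pi}\ln\frac1{M|\mathbf r|^2}+\cO(\lambda).
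\end{equation}
To see this, note that the radial weight of $\int_kRG^2$ is at most $C\,dk/k$. For $\sqrt M\le k\le1$ it equals $[1+O(k^2+M/k^2)]\,dk/(\sqrt3\pi k)$. The regions $k\le\sqrt M$ and $|y|\ge1/2$ contribute $O(1)$. For $|y|<1/2$, the azimuthal average of $e^{ik\cdot\mathbf r}$ is a Bessel function that differs from $1_{k|\mathbf r|<1}$ by at most $C\min[k|\mathbf r|,(k|\mathbf r|)^{-1/2}]$. Integration gives Eq.~(\ref{glog}).

The range of the logarithmic correlations is thus $\xi/\sqrt{\tau+b\lambda}$. The TBI shortens it, and it remains finite without the TBI.

\section{Thermodynamic quantities}\label{Th}

In the region (\ref{region}), Eq.~(\ref{master}) shows that the ground state energy is $\cE[\rho_a]+\cO(\lambda^3\Lambda^C)$. Expand $\cE[\rho_a]$ in $\eta$ as above. Odd orders average to zero, and the coefficient of $\eta^2$ is $\int_kR[\frac12(G^{-1}-b\lambda)G^2-G]$. Hence
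\begin{equation}\label{energy}
\min\cE=\frac\delta2+\frac\tau6-\frac\lambda2\int_kRG+\cO(\lambda^2\Lambda^C),
\end{equation}
and the same formula holds for $\cE[\rho_a]$. The next result covers both sides of the boundary $\epsilon_{dd}=1+\Theta$.

\begin{theorem}\label{T2}
Let $\lambda\to0$ with $0<\tau\le\tau_0$ and $\epsilon\ge1$, in such a way that $\lambda/\tau\to l<\infty$ and $(\epsilon-1)/\tau\to d<\infty$. Put
\begin{equation}
f(s)=-\frac d2s^2+\frac{s^3}6+l\,e(s),\qquad d_c(l)=\min_{s\ge0}\Big[\frac{s+2}3+l\beta(s)\Big],
\end{equation}
and let $f^{**}$ be the convex envelope of $f$ on $[0,\infty)$. Then, in probability, $\tau^{-1}\min\cE\to f^{**}(1)$, and all ground states behave as follows.

(i) If $d\le d_c(l)$, then $q\to0$.

(ii) If $d>d_c(l)$, the supporting line of $f^{**}$ at $1$ touches $f$ at exactly two points $0\le s_-<1<s_+$. The spatial distribution of $\rho$ concentrates on these two values, and
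\begin{equation}\label{qsep}
q\to\frac{(1-s_-)(s_+-1)}{(\sqrt{s_+}+\sqrt{s_-})^2}>0 .
\end{equation}
\end{theorem}

\pf Error terms written $o(\cdot)$ are understood in probability.

\emph{Lower bound.} Let $\cE_0$ be the functional (\ref{E}) with $\epsilon=1$ and $\tau=0$. This point belongs to the region (\ref{region}), and there $\Gamma=H=\lambda\beta$. Equations~(\ref{master}) and (\ref{energy}) give, for all admissible $\rho$,
\[
\cE_0[\rho]\ge\lambda e(1)+\tfrac12(1-C\kappa)\lambda\av{h(\phi)}-o(\lambda).
\]
We have $\|\phi-\sqrt\rho\|=o(1)$ and $\av{h(\phi)}\le C$. By Eq.~(\ref{h}), we may thus replace $\phi$ by $\sqrt\rho$ at a cost $C\kappa\lambda+o(\lambda)$. Using Eq.~(\ref{breg}) and $\av\rho=1$, and letting $\kappa\to0$, we obtain $\cE_0[\rho]\ge\lambda\av{e(\rho)}-o(\lambda)$. Since $\epsilon\ge1$ and $K\ge0$,
\[
\cE[\rho]\ge\Big\langle\frac\delta2\rho^2+\frac\tau6\rho^3+\lambda e(\rho)\Big\rangle-o(\lambda).
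\]
Let $\tilde f\ge0$ be $f$ minus the supporting line of $f^{**}$ at $1$. It grows cubically, and so it absorbs the errors $o(1)(1+\rho^2)$ made in passing to the limiting coefficients. Therefore
\begin{equation}\label{lower}
\tau^{-1}\cE[\rho]\ge f^{**}(1)+\tfrac12\av{\tilde f(\rho)}-o(1).
\end{equation}

\emph{Upper bound.} Take $s_1,s_2>0$ and weights $p_1+p_2=1$ with $p_1s_1+p_2s_2=1$. We use two slabs parallel to the dipoles, with volume fractions close to $p_i$. Let $s,\chi_1,\chi_2$ be smooth periodic functions of $x_1/L$. The profile $s$ has mean one and takes values between $s_1$ and $s_2$. The cutoffs $\chi_i$ have disjoint supports, with $s=s_i$ on the support of $\chi_i$. Define
\[
\hat g_i=\frac1{a/s_i+c+\kappa},\qquad v=-\sum_i\chi_i\,(\hat g_iW),\qquad \rho=s+T(\eta v)-\av{T(\eta v)} .
\]
This density is admissible for small $\eta$. We have $Ks=0$, and $\nabla s$, $\av{Ws}$ and $\av v$ vanish as $L\to\infty$. Hence
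\[
\cE[\rho]=\Big\langle\frac\delta2s^2+\frac\tau6s^3\Big\rangle
+\lambda\Big\langle\frac{|\nabla v|^2}{8s}+\frac{3\epsilon}2vKv+Wv\Big\rangle+o(\tau).
\]
The second average is $L^{-3}$ times a quadratic form in independent Gaussian variables, with Hilbert-Schmidt norm $O(L^{3/2})$. Its variance is therefore $O(L^{-3})$. Multiplication by $\chi_i$ shifts momenta by $O(1/L)$, so its mean tends to
\[
\sum_i\int_kR\Big[\tfrac12\av{\chi_i^2}\Big(\frac a{s_i}+\epsilon c\Big)\hat g_i^2-\av{\chi_i}\hat g_i\Big].
\]
If $l=0$, this term contributes $o(\tau)$. If $l>0$, then $\tau\to0$ and $\epsilon\to1$. As the cutoffs become sharp and $\kappa\to0$, the last expression then tends to $\sum_ip_ie(s_i)$. In both cases $\tau^{-1}\min\cE\le\sum_ip_if(s_i)+o(1)$. Optimizing gives $\tau^{-1}\min\cE\le f^{**}(1)+o(1)$.

\emph{Density distribution.} With Eq.~(\ref{lower}), this proves the energy limit and shows that $\av{\tilde f(\rho)}\to0$ for ground states. The function
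\[
f''(s)=-d+s+l\int_k\frac{R\,ac}{(a+sc)^3}
\]
is convex and is not constant on any interval. In particular $\{f''<0\}$ is an interval or empty. Between two zeros of $\tilde f$ there must be a point with $f''<0$, while $f''\ge0$ at any positive zero. So $\tilde f$ has at most two zeros.

The distribution of $\rho$ concentrates on these zeros. By the cubic growth of $\tilde f$, the constraint $\av\rho=1$ passes to the limit and fixes their weights. Finally, Eq.~(\ref{breg}) gives
\[
f(s)-f(1)-f'(1)(s-1)=\tfrac12(s-1)^2\Big[-d+\frac{s+2}3+l\beta(s)\Big].
\]
Hence $\tilde f(1)=0$ exactly when $d\le d_c(l)$, and then all the weight is at $1$. Otherwise there are two zeros $s_-<1<s_+$, and $s_+$ has weight $(1-s_-)/(s_+-s_-)$. The variance of $\sqrt s$ in this distribution is the right side of Eq.~(\ref{qsep}).
\epf

Since $\Theta=\tau d_c(\lambda/\tau)$, the range of Theorem~\ref{T1} is sharp at every fixed ratio $\lambda/\tau$: the factor $1-\nu$ cannot be replaced by $1+\nu$. We note three consequences.

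First, let $\tau>0$ and $\epsilon_{dd}$ be fixed, so that $l=0$. Then $d_c=2/3$, and beyond it $s_-=0$ and $s_+=3d/2$. This is the familiar saturation density of a liquid bound by the TBI \cite{Bulgac,Blakie}. Equation~(\ref{qsep}) becomes
\begin{equation}
q\to1-\frac{2\tau}{3(\epsilon_{dd}-1)}\qquad\text{for }\ \epsilon_{dd}>1+\tfrac23\tau .
\end{equation}
In the window $1+2\tau/3<\epsilon_{dd}<1+\tau$, the first-order formula of Ref.~\cite{KB} tends to zero with $\lambda$. It therefore does not describe the ground state there.

Second, the disorder enlarges the single-phase region. The function $\beta$ is decreasing and strictly convex, with $\beta'(0)$ finite. For $3|\beta'(0)|\lambda\le\tau$, the minimum in Eq.~(\ref{Theta}) is at $s=0$, and $\Theta=2\tau/3+\beta(0)\lambda$. For $3b\lambda>\tau>0$ we have $\tau(s-1)/3+\lambda\beta(s)>0$ for all $s$, and hence $\Theta>\tau$. Theorem~\ref{T1} then gives an almost uniform condensate at couplings $\epsilon_{dd}>1+\tau$, where the clean uniform gas is dynamically unstable.

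Third, the minimizer in Eq.~(\ref{Theta}) is the density of the phase that appears at the boundary. As $l$ grows, this phase is first the vacuum, then a dilute gas, and finally a denser liquid. At $l=1/(3|\beta'(1)|)$ and $d=d_c(l)$, the two densities coincide and $f''(1)=f'''(1)=0$. This is a liquid-gas critical point of the limiting equation of state. A critical point of this kind, produced by quantum fluctuations, was predicted for clean mixtures in Ref.~\cite{He}.

The coefficients have closed forms in the limit $\sigma\to0$:
\begin{equation}
\beta(s)=\frac{\sqrt3}{2\pi}\frac{1+2\sqrt s}{(1+\sqrt s)^2},\qquad b=\frac{3\sqrt3}{8\pi},\qquad
\frac\Theta\tau=\begin{cases}(2+x^3)/3,&x\le1,\\ x^2-x+1,&x\ge1,\end{cases}
\qquad x^3=\frac{3\sqrt3\,\lambda}{2\pi\tau}.
\end{equation}
The boundary crosses the clean instability line at $x=1$, and the critical point is at $x=2$.

\section{Conclusion}\label{Con}

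We have shown that the divergence of the glassy fraction at the dipolar threshold is an artifact of expanding in the disorder. The fine structure of the condensate produces a gap $b\lambda$ in the static response, which adds to the gap produced by the TBI. The resulting formula holds uniformly through the threshold, with an error of order $\lambda^{3/2}$ up to logarithms. Beyond $\epsilon_{dd}=1+\Theta$ the gas separates into two phases, and the glassy fraction is of order one.

These are theorems about the zero-temperature GP functional at fixed $\sigma>0$. The two-phase result assumes that $\lambda/\tau$ stays bounded. Quantum fluctuations are not included. They are expected to add to $M$ a term of the order of the LHY parameter $\sqrt{na_s^3}$, with $a_s$ the scattering length. The effects found here should therefore dominate near the threshold when the disorder-induced depletion exceeds the quantum depletion.

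\end{document}
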